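\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[Minimal symplectic 4-manifolds from four models]{Minimal symplectic 4-manifolds with signature\\ less than $-1$ from four models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akhmedov, Baldridge, Baykur, Kirk and Park on the geography of simply connected minimal symplectic 4-manifolds with signature at most $-2$. Each example is a sum of copies of four models along a genus 2 surface, followed by at most one sum with an elliptic surface. The proof needs no Luttinger surgery and no previously constructed exotic manifold, and it covers the four pairs excluded from the original statement.
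\end{abstract}

\maketitle

\section{Introduction}

In \cite{ABBKP}, Akhmedov, Baldridge, Baykur, Kirk and Park realized all but four of the possible pairs $(e,\sigma)$ with $\sigma\le -2$ as the Euler characteristic and signature of a simply connected minimal symplectic 4-manifold. Akhmedov and Park \cite{AP2} later supplied the remaining four. The purpose of this article is to obtain the whole region from one elementary construction.

We prove the following form of \cite[Theorem A]{ABBKP}, which has no exceptions.

\medskip
\noindent{\bf Theorem A.} {\em Suppose that the integers $e$ and $\sigma$ satisfy
$$2e+3\sigma\ge 0,\qquad e+\sigma\equiv 0\pmod 4,\qquad \sigma\le -2.$$
Then some closed, simply connected, minimal symplectic $4$-manifold with odd intersection form has Euler characteristic $e$ and signature $\sigma$.}
\medskip

With $c_1^2=2e+3\sigma$ and $\chi_h=(e+\sigma)/4$, this is the region $0\le c_1^2\le 8\chi_h-2$. By Freedman's classification \cite{Freedman} and Theorem \ref{li} below, the examples are exotic copies of $p\CP^2\#q\bCP^2$ for all odd $p$ and $p+2\le q\le 5p+4$.

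\medskip

The proof in \cite{ABBKP}, the only earlier one we know for the whole region, starts from three manifolds of Baldridge and Kirk \cite{BK2}. It follows the meridians and push offs of many Lagrangian tori through Luttinger surgeries and telescoping sums. Odd signature takes several further families, a separate construction for $\sigma=-3$, and sporadic manifolds due to Barlow, Gompf, B.~D.~Park and Stipsicz--Szab\'o. Here both parities are treated together. The fundamental group calculations reduce to a three-line commutator argument and four linear equations. The substantial results we quote are Gompf's symplectic sum and the minimality theorems of Usher and Li, all of which are also used in \cite{ABBKP}.

The models themselves have a history. Our $W_0$ is Akhmedov's manifold $Y_K$ for the trefoil \cite{A1,A2}. Our $W_2$ is the manifold $Q$ of Akhmedov and Park \cite{AP1}, who summed it with $Y_K$ to get an exotic $\CP^2\#3\bCP^2$. Our proof that this sum is simply connected adapts the commutator arguments used for Luttinger surgeries in \cite{BK1,AP2}. Elliptic ruled surfaces blown up three or four times, such as $W_3$ and $W_4$, carry the genus 2 fibrations of Xiao and Matsumoto and serve as summands in \cite{A2,AP2,BK2}. Baykur and Korkmaz \cite{BaK} used twisted fiber sums of these fibrations to produce small exotic manifolds; see also Akhmedov and Monden \cite{AM}. Summing with an elliptic surface to raise $\chi_h$ goes back to Gompf \cite{Gompf}.

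What we add is that these four models and the elliptic surfaces suffice. The main reason is a single family of gluings, depending on an integer $t$. One value of $t$ gives a simply connected sum. The next value gives a sum whose fundamental group is normally generated by a curve on a homologically essential Lagrangian torus, where an elliptic surface can be attached.

\medskip

Here is an outline. For $j=0,2,3,4$ the model $W_j$ has $e=j$ and $\sigma=-j$, and contains a genus 2 surface of square zero. A sum of $n$ models has $\chi_h=n-1$, and its fundamental group is normally generated by that of the surface. The first two summands can be glued so as to kill the surface group, so the others may be chosen freely. A sum with $E(k)$ then lowers the signature by $8k$.

We do not treat Theorem B of \cite{ABBKP}, which concerns signatures $-1$ and $0$. See \cite{AP2} and \cite{Baykur} for stronger results on those two lines.

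\section{Symplectic sums}\label{sums}

We use three constructions from \cite{Gompf}; see also \cite[Chapter 10]{GS}.

First, let $F_1\subset X_1$ and $F_2\subset X_2$ be connected symplectic surfaces of genus $g$ and square zero in closed symplectic 4-manifolds. Choose any normal framings and any orientation preserving identification of the surfaces, and scale the second form so that the areas agree. The {\em symplectic sum} is obtained by removing tubular neighborhoods and gluing the boundaries, reversing the meridian. It has a symplectic form that agrees with the given ones outside small neighborhoods of the $F_i$. Its Euler characteristic is $e(X_1)+e(X_2)+4g-4$ and its signature is $\sigma(X_1)+\sigma(X_2)$.

Second, a positive transverse intersection of symplectic surfaces can be resolved symplectically, and one can blow up at points of a symplectic surface so that its proper transform is symplectic.

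Third, a Lagrangian torus that is nonzero in real homology becomes a symplectic torus of square zero after a small perturbation of the form \cite[Lemma 1.6]{Gompf}.

A symplectic 4-manifold is {\em minimal} if it contains no symplectic sphere of square $-1$. A pair $(X,F)$ is {\em relatively minimal} if $X-F$ contains no such sphere.

\begin{thm}[Usher \cite{Usher}]\label{usher}
Suppose that $g\ge1$, that both pairs $(X_i,F_i)$ are relatively minimal, and that neither $X_i$ is an $S^2$-bundle with $F_i$ as a section. Then the symplectic sum is minimal.
\end{thm}

\begin{thm}[Li {\cite[Corollary 3]{Li}}]\label{li}
In a closed symplectic $4$-manifold that is neither rational nor ruled, each smoothly embedded sphere of square $-1$ is homologous, up to sign, to a symplectic one.
\end{thm}

Minimal rational or ruled manifolds have signature $0$ or $1$. A minimal symplectic 4-manifold of negative signature therefore contains no smooth $-1$ sphere, and it stays minimal when its form is perturbed.

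For $k\ge1$, the elliptic surface $E(k)$ has $e=12k$ and $\sigma=-8k$. A regular fiber has simply connected complement, and the canonical class is $k-2$ times the fiber class \cite[Chapter 3]{GS}. The canonical class takes the value $-1$ on a symplectic $-1$ sphere, so $E(k)$ is relatively minimal with respect to a fiber.

\section{The fundamental group of the complement of two tori in a torus bundle}\label{bundle}

Let $T=\CC/(\ZZ+i\ZZ)$ with its standard area form. Let $D\subset T$ be the closed disk of small radius $\epsilon$ about $0$, and put $T^\circ=T-\Int D$, with base point $*=\epsilon\in\partial D$. Choose standard free generators $x,y$ of $\pi_1(T^\circ,*)$, so that $x\cdot y=1$ and $xyx^{-1}y^{-1}$ represents the boundary.

The automorphisms $(x,y)\mapsto(x,yx^{-1})$ and $(x,y)\mapsto(xy,y)$ are induced by Dehn twists. Composing them gives an area preserving diffeomorphism $\phi$ of $T$, equal to the identity on the disk of radius $2\epsilon$, with
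$$\phi_*(x)=xy,\qquad \phi_*(y)=x^{-1}.$$

Let $M\to T$ be the $T$-bundle with monodromy $\phi$ along the first generator of the base and trivial monodromy along the second. Thus $M$ is the product of a mapping torus with a circle. It is aspherical and has $e=\sigma=0$. The sum of the area forms of base and fiber is a symplectic form on $M$.

We write the base coordinate first. The section $T\times\{0\}$ and the fiber $\{0\}\times T$ have symplectic product neighborhoods $T\times D$ and $D\times T$. Removing the interiors of both leaves a $T^\circ$-bundle $M^\circ$ over $T^\circ$, which we base at $(*,*)$. Let $a,b$ be the standard generators of the section $T^\circ\times\{*\}$, and $x,y$ those of the fiber $\{*\}\times T^\circ$. Since $M^\circ$ is a bundle with a section, its fundamental group is the semidirect product of these two free groups. That is, $\pi_1(M^\circ)$ is generated by $a,b,x,y$ with the relations
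$$R(a,b;x,y):\qquad axa^{-1}=xy,\quad aya^{-1}=x^{-1},\quad [b,x]=[b,y]=1 .$$
Adding $[a,b]=[x,y]=1$ gives $\pi_1(M)$.

\begin{lem}\label{group}
The following hold in any group.
\begin{enumerate}
\item If $R(a,b;x,y)$ holds and $a=1$, then $x=y=1$.
\item If $R(u,v;a_1,b_1)$ and $R(a_2,b_2;u,v)$ hold and $b_1$ commutes with $a_2$, then $a_1=b_1=1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the relations read $x=xy$ and $y=x^{-1}$.

In (2), $b_1$ commutes with $v$ and $a_2$, hence with $u=a_2v^{-1}a_2^{-1}$. So $b_1=ub_1u^{-1}=a_1^{-1}$. Then $ua_1u^{-1}=a_1b_1=1$, and therefore $a_1=b_1=1$.
\end{proof}

\section{The model manifolds}

Let $\Sigma$ be the oriented genus 2 surface formed by gluing two copies of $T^\circ$ by complex conjugation on $\partial D$. This map fixes $*$. The group $\pi=\pi_1(\Sigma,*)$ is generated by the standard generators $a_1,b_1$ of the first copy and $a_2,b_2$ of the second. We use the same letters for their images in other groups. In particular they form a symplectic basis of $H=H_1(\Sigma;\ZZ)$. For $d\in\ZZ$ put
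$$L(d)=\langle\, a_2-a_1,\ b_2-d\,b_1\,\rangle\subset H .$$

\begin{df}
A {\em marking} of a closed symplectic 4-manifold $W$ is an embedding $\Sigma\times D\subset W$ on which the form is a sum of positive area forms of the two factors. We write $F=\Sigma\times\{0\}$ and $W^\circ=W-\Sigma\times\Int D$. The surface $\Sigma\times\{*\}$ gives a homomorphism $\pi\to\pi_1(W^\circ)$. The {\em kernel} of the marking is the kernel of $H\to H_1(W^\circ)$.
\end{df}

By the symplectic neighborhood theorem, any orientation preserving identification of $\Sigma$ with a symplectic surface of square zero extends to a marking.

\begin{prop}\label{W0}
There is a minimal marked manifold $W_0$ with $e=\sigma=0$ such that $\pi_1(W_0^\circ)$ is generated by $a_1,b_1,a_2,b_2$ and two more elements $u,v$, and the relations $R(u,v;a_1,b_1)$ and $R(a_2,b_2;u,v)$ hold.
\end{prop}

\begin{proof}
Take the symplectic sum of two copies of $M$ along the section of the first and the fiber of the second:
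$$W_0=(M-T\times\Int D)\cup(M-\Int D\times T),$$
where $(w,z)\in T\times\partial D$ is glued to $(\bar z,w)\in\partial D\times T$. The forms fit together because $z\mapsto\bar z$ extends across $\partial D$ to the area preserving map $re^{i\theta}\mapsto(2\epsilon^2-r^2)^{1/2}e^{-i\theta}$. We have $e=\sigma=0$. Since $M$ is aspherical, $W_0$ is minimal by Theorem \ref{usher}.

For each $w\in D$, the punctured fiber $\{w\}\times T^\circ$ of the first copy joins the punctured section $T^\circ\times\{w\}$ of the second to form a copy of $\Sigma$. Together these surfaces give a marking.

Its complement $W_0^\circ$ consists of two copies of $M^\circ$, glued along the connected set $T^\circ\times\partial D\cong\partial D\times T^\circ$. The gluing matches the base points. It also matches the section generators of the first copy with the fiber generators of the second; call these $u,v$. The fiber generators of the first copy are $a_1,b_1$, and the section generators of the second are $a_2,b_2$. The claim now follows from Section \ref{bundle} and the Seifert--Van Kampen theorem.
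\end{proof}

\begin{prop}\label{Wj}
For $j=2,3,4$ there is a marked manifold $W_j$ with $e=j$ and $\sigma=-j$ that has the following properties.
\begin{enumerate}
\item The map $\pi\to\pi_1(W_j^\circ)$ is onto. The group $\pi_1(W_j^\circ)$ is normally generated by $a_1$ and $b_1$, and $b_1$ is central. If $j\ge3$ the group is abelian.
\item The kernel of the marking is $\langle a_2,b_2\rangle$ for $j=2$, is $L(2)$ for $j=3$, and is $L(1)$ for $j=4$.
\item The pair $(W_j,F)$ is relatively minimal.
\item $W_j^\circ$ contains a closed oriented surface of square $-1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find a symplectic manifold $V$ with $e=\sigma=0$ containing symplectic tori $A,B$ that meet once, transversally and positively, and satisfy $(A+B)^2=j$.

For $j=2$ take $V=M$, with $A$ the section and $B$ the fiber.

For $j=3,4$ let $V$ be the symmetric square of the elliptic curve $T$. It is a smooth projective surface, and addition makes it a $\CP^1$-bundle over $T$. Hence $e=\sigma=0$, addition identifies $\pi_1(V)$ with $\ZZ+i\ZZ$, and $\pi_2(V)$ is generated by a fiber $f$. Away from the diagonal, $T\times T\to V$ is an unbranched double cover, so intersections there can be read off in $T\times T$. Consider the complex curves
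$$C_p=\big\{\{p,z\}: z\in T\big\},\qquad C'=\big\{\{z,z+\tfrac12\}: z\in T\big\}.$$
The $C_p$ are homologous sections, and any two meet transversally in one point, so $C_p^2=1$. The curve $C'$ is the torus $\CC/(\frac12\ZZ+i\ZZ)$. Its preimage is the graph of a translation, which misses the diagonal and has trivial normal bundle, so $(C')^2=0$. It meets $C_0$ only at $\{0,\frac12\}$, transversally. On $C'$ addition is the map $z\mapsto 2z+\frac12$, which sends the basis $(\frac12,i)$ of $\pi_1(C')$ to $(1,2i)$. Take
$$(A,B)=(C_0,C')\ \text{ if } j=3,\qquad (A,B)=(C_0,C_{1/2})\ \text{ if } j=4 .$$
Then $f\cdot(A+B)$ equals $3$ and $2$ respectively.

In each case, resolve $A\cup B$ to a symplectic genus 2 surface of square $j$ and blow up $j$ points on it. This gives $W_j=V\#j\bCP^2$, with a proper transform $F$ of square zero in the class $A+B-E_1-\dots-E_j$. Identify the two halves of $\Sigma$ with the punctured tori $A$ and $B$, so that $(a_1,b_1,a_2,b_2)$ maps to the following elements of $\pi_1(W_j)=\pi_1(V)$:
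$$(a,b,x,y)\ \text{ if } j=2,\qquad (1,i,1,2i)\ \text{ if } j=3,\qquad (1,i,1,i)\ \text{ if } j=4 .$$
An exceptional sphere meets $F$ once, so the meridian of $F$ is nullhomotopic in $W_j^\circ$ and $\pi_1(W_j^\circ)=\pi_1(V)$. Properties (1) and (2) can now be read off, using Lemma \ref{group}(1) when $j=2$.

For (3) we argue as in \cite{BK2}. A sphere in $W_j$ has class $mf+\sum n_lE_l$, with the first term absent when $j=2$. If its square is $-1$, the class is $mf\pm E_l$. Its intersection number with $F$ is then $\pm1$, $3m\pm1$ or $2m\pm1$ for $j=2,3,4$ respectively, and none of these is zero.

For (4), the class $A-E_1-\dots-E_{A^2+1}$ has square $-1$ and is orthogonal to $F$. Represent it by an embedded surface, and remove the intersections with $F$ in pairs by adding tubes.
\end{proof}

\section{Sums of the model manifolds}

Let $n\ge2$ and $j_1,\dots,j_n\in\{0,2,3,4\}$, with $j_1\ne0$. Choose $n-1$ parallel surfaces $\Sigma\times\{z\}$, $z\in\Int D$, in $W_{j_1}$, and use the markings to sum $W_{j_2},\dots,W_{j_n}$ along them. The result is
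$$X=X(j_1,\dots,j_n)=(\Sigma\times P)\cup W_{j_1}^\circ\cup\dots\cup W_{j_n}^\circ ,$$
where $P$ is a planar surface with $n$ boundary circles and $\Sigma\times P$ carries a product symplectic form. We have
\begin{equation}\label{numbers}
e(X)=j_1+\dots+j_n+4(n-1),\qquad \sigma(X)=-(j_1+\dots+j_n).
\end{equation}
The next lemma remains true, with the same proof, if the markings are first changed by orientation preserving diffeomorphisms of $(\Sigma,*)$.

\begin{lem}\label{general}
The manifold $X$ is minimal and has odd intersection form, and $\pi_1(X)$ is normally generated by the image of $\pi$.
\end{lem}

\begin{proof}
The models are relatively minimal. The models and the partial sums all have $e\ge0$, so none is an $S^2$-bundle over $\Sigma$. Applying Theorem \ref{usher} at each of the $n-1$ steps shows that $X$ is minimal. The form is odd because $W_{j_1}^\circ$ contains a surface of square $-1$.

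Connect the base points of the pieces to a common one by arcs in $\{*\}\times P$, chosen so that the boundary loops generate $\pi_1(P)$. Then the groups $\pi_1(W_{j_l}^\circ)$ generate $\pi_1(X)$, and the $n$ resulting maps $\pi\to\pi_1(X)$ coincide. Killing $\pi$ kills each of these groups. This follows from Proposition \ref{Wj}(1) if $j_l\ne0$, and from the relations $R(a_2,b_2;u,v)$ and Lemma \ref{group}(1) if $j_l=0$.
\end{proof}

\begin{prop}\label{first}
If $j_2=0$, then $X$ is simply connected.
\end{prop}

\begin{proof}
The element $b_1$ commutes with $a_2$ in $\pi_1(W_{j_1}^\circ)$, hence in $\pi_1(X)$. The relations of Proposition \ref{W0} also hold in $\pi_1(X)$, so $a_1=b_1=1$ there by Lemma \ref{group}(2). These two elements normally generate $\pi_1(W_{j_1}^\circ)$, so $\pi$ has trivial image. Now apply Lemma \ref{general}.
\end{proof}

\begin{prop}\label{second}
Suppose that $j_1\in\{3,4\}$ and $j_2\in\{2,3,4\}$. For every $k\ge0$ there is a simply connected minimal symplectic $4$-manifold with odd intersection form, Euler characteristic $e(X)+12k$ and signature $\sigma(X)-8k$.
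\end{prop}

\begin{proof}
The kernel of the first marking is $L=L(d)$, with $d=1$ or $2$. We change the second marking. Every symplectic automorphism of $H$ is induced by an orientation preserving diffeomorphism of $(\Sigma,*)$ \cite[Theorem 6.4]{FM}, so the second kernel can be replaced by its image under any such automorphism.

We may assume that the second kernel has the form $L(d')$. This already holds if $j_2\ge3$. If $j_2=2$, the symplectic automorphism
$$(a_1,b_1,a_2,b_2)\mapsto(a_1,\ b_1+b_2,\ a_2-a_1,\ b_2)$$
carries $\langle a_2,b_2\rangle$ to $L(0)$. Next, for an integer $t$, apply the symplectic automorphism
$$(a_1,b_1,a_2,b_2)\mapsto(a_2,\ b_2,\ -b_1,\ a_1+tb_1).$$
The second kernel becomes
$$L'=\langle\, b_1+a_2,\ \ a_1+tb_1-d'b_2\,\rangle .$$
Write $X_t$ for the sum formed with this marking.

Let $G$ be the image of $\pi$ in $\pi_1(X_t)$. By Proposition \ref{Wj}(1), $G$ is the image of $\pi_1(W_{j_1}^\circ)$, so it is abelian, and it is also the image of $\pi_1(W_{j_2}^\circ)$. Hence $G$ is a quotient of $H/(L+L')$. In that group the four relations are
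$$a_2=a_1,\qquad b_2=db_1,\qquad a_2=-b_1,\qquad a_1+tb_1=d'b_2 .$$
So $G$ is generated by $b_1$, and $(t-1-dd')\,b_1=0$.

If $k=0$, take $t=dd'$. Then $G$ is trivial, and $X_t$ is the required manifold by Lemma \ref{general}.

If $k\ge1$, take $t=dd'+1$. Let $\beta\subset\Sigma$ be a simple closed curve freely homotopic to $b_1$, and let $\gamma\subset\Int P$ be a circle parallel to the first boundary component. Then $\Lambda=\beta\times\gamma$ is a Lagrangian torus in $\Sigma\times P$. To see that it is homologically essential, note that
$$\delta=(a_1-a_2)-d'(b_2-db_1)=(a_1+tb_1-d'b_2)-(b_1+a_2)$$
lies in $L\cap L'$ and satisfies $\delta\cdot b_1=1$. Take the product of a cycle representing $\delta$ with an arc in $P$ that runs from the first boundary component to the second and crosses $\gamma$ once. The two ends of this product bound in $W_{j_1}^\circ$ and $W_{j_2}^\circ$. Capping them off gives a 2-cycle whose intersection number with $\Lambda$ is $\pm1$.

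We can therefore perturb the form to make $\Lambda$ symplectic, and $X_t$ stays minimal by Theorem \ref{li}. Let $Y$ be the symplectic sum of $X_t$ and $E(k)$ along $\Lambda$ and a regular fiber. It has the stated Euler characteristic and signature. Both summands have $e>0$, so neither is an $S^2$-bundle over a torus, and $Y$ is minimal by Theorem \ref{usher}. Its form is odd because it contains $W_{j_1}^\circ$. Finally, the fiber of $E(k)$ has simply connected complement, so $\pi_1(Y)$ is the quotient of $\pi_1(X_t)$ by the normal closure of the image of $\pi_1(\Lambda)$. This normal closure contains $b_1$, hence $G$, and so $\pi_1(Y)=1$ by Lemma \ref{general}.
\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Theorem A]
Put $s=-\sigma$ and $\chi=(e+\sigma)/4$, so that $e=s+4\chi$. The hypotheses say that $\chi$ is an integer and $2\le s\le 8\chi$. In particular $\chi\ge1$.

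If $s\le4$, take $X(s,0,\dots,0)$ with $\chi$ zeros. It has the required properties by \eqref{numbers}, Lemma \ref{general} and Proposition \ref{first}.

If $s\ge5$, write $s=8k+r$ with $k\ge0$ and $5\le r\le12$, and put $n=\chi-k+1$. Then $r\le8(n-1)$. So $n\ge2$, and $n\ge3$ if $r\ge9$. For $r=5,\dots,12$ respectively, write $r$ as
$$3+2,\quad 3+3,\quad 4+3,\quad 4+4,$$
$$3+3+3,\quad 4+3+3,\quad 4+4+3,\quad 4+4+4 .$$
Let $j_1,\dots,j_n$ be these terms followed by zeros. Proposition \ref{second} gives a simply connected minimal symplectic 4-manifold with odd intersection form. By \eqref{numbers} its signature is $-r-8k=\sigma$, and its Euler characteristic is
$$r+4(n-1)+12k=s+4\chi=e .$$
This proves the theorem.
\end{proof}

For example, the pairs $(\sigma,e)=(-3,7)$, $(-3,11)$, $(-5,13)$ and $(-7,15)$ excluded in \cite{ABBKP} are realized by $X(3,0)$, $X(3,0,0)$, $X(3,2,0)$ and $X(4,3,0)$. The last two are glued as in Proposition \ref{second}, with $t=0$ and $t=2$ respectively. To obtain an exotic $3\CP^2\#17\bCP^2$, form $X(3,3)$ with $t=5$ and sum it with $E(1)$ along $\Lambda$.

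\begin{thebibliography}{99}

\bibitem{A1} A. Akhmedov, {\em Construction of symplectic cohomology $S^2\times S^2$}, Proceedings of the G\"okova Geometry--Topology Conference 2007, 36--48.

\bibitem{A2} A. Akhmedov, {\em Small exotic 4-manifolds}, Algebr. Geom. Topol. 8 (2008), 1781--1794.

\bibitem{ABBKP} A. Akhmedov, S. Baldridge, R. \.{I}. Baykur, P. Kirk and B. D. Park, {\em Simply connected minimal symplectic 4-manifolds with signature less than $-1$}, J. Eur. Math. Soc. 12 (2010), 133--161; arXiv:0705.0778.

\bibitem{AM} A. Akhmedov and N. Monden, {\em Genus two Lefschetz fibrations with $b_2^+=1$ and $c_1^2=1,2$}, arXiv:1509.01853.

\bibitem{AP1} A. Akhmedov and B. D. Park, {\em Exotic smooth structures on small 4-manifolds}, Invent. Math. 173 (2008), 209--223.

\bibitem{AP2} A. Akhmedov and B. D. Park, {\em Exotic smooth structures on small 4-manifolds with odd signatures}, Invent. Math. 181 (2010), 577--603.

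\bibitem{BK1} S. Baldridge and P. Kirk, {\em A symplectic manifold homeomorphic but not diffeomorphic to $\CP^2\#3\bCP^2$}, Geom. Topol. 12 (2008), 919--940.

\bibitem{BK2} S. Baldridge and P. Kirk, {\em Constructions of small symplectic 4-manifolds using Luttinger surgery}, J. Differential Geom. 82 (2009), 317--361.

\bibitem{Baykur} R. \.{I}. Baykur, {\em Small exotic 4-manifolds with signature zero}, arXiv:2611.39081.

\bibitem{BaK} R. \.{I}. Baykur and M. Korkmaz, {\em Small Lefschetz fibrations and exotic 4-manifolds}, Math. Ann. 367 (2017), 1333--1361.

\bibitem{FM} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Freedman} M. H. Freedman, {\em The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem{Gompf} R. E. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

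\bibitem{GS} R. E. Gompf and A. I. Stipsicz, {\em 4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Li} T.-J. Li, {\em Smoothly embedded spheres in symplectic 4-manifolds}, Proc. Amer. Math. Soc. 127 (1999), 609--613.

\bibitem{Usher} M. Usher, {\em Minimality and symplectic sums}, Int. Math. Res. Not. 2006, Art. ID 49857.

\end{thebibliography}

\end{document}
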